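\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Sum Rule for the Signal of Partial $U_A(1)$ Symmetry
Restoration in Two-Pion Bose-Einstein Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The low $m_t$ hole in the intercept parameter $\lambda_*$ is shown to obey
an {\it exact sum rule}. Given the pion spectrum and the ordinary halo,
it yields sharp limits on the number of $\eta'$ mesons, and generically
fixes this number, with no model for the $\eta'$ spectrum and no
normalization of $\lambda_*$. The best possible lower limit in a finite
acceptance is also found. In a thermal hadron gas the magnitude of the
flow cancels from the sum rule. Flow therefore cannot produce the flat
reference curve on which the signal was originally based, and we derive
the band that replaces it.
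\end{abstract}

\section{$U_A(1)$ symmetry restoration and the intercept parameter}

The aim of this paper is to make exact the connection between $\eta'$
production and the strength of two-pion correlations, which was found
numerically in refs.~\cite{vcsk,ckv}.

The $\eta'$ owes most of its mass to the $U_A(1)$ anomaly and to the
topological fluctuations of the QCD vacuum~\cite{wv}. If these weaken in
hot matter~\cite{pw}, the $\eta'$ becomes lighter and more
abundant~\cite{kkm}. It decays far outside the fireball, so its decay
pions dilute the observable Bose-Einstein correlation. In the simulations
of refs.~\cite{vcsk,ckv} this opens a hole at low $m_t$ in an otherwise
nearly flat intercept parameter $\lambda_*(m_t)$. It was argued there that
a conventional thermal gas cannot imitate the effect.

A hole has since been measured at RHIC~\cite{phenix18,phenix24}.
Monte Carlo fits gave an $\eta'$ mass drop of more than 200~MeV within a
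class of models~\cite{cvs}, and PHENIX found that such simulations need a
reduced mass in all but its most peripheral centrality
class~\cite{phenix24}. These fits assume a form for the $\eta'$ spectrum,
with an adjustable slope, and describe flow by a mass-dependent slope
parameter. On the other hand, particular thermal models have long been
known to give a rising $\lambda_*(m_t)$~\cite{bolz,wh}. The EPOS3 generator
reproduces the measured shape with no mass shift, although it may
underestimate the radial flow~\cite{epos}. We answer two questions left
open by this work: what $\lambda_*$ implies if the $\eta'$ spectrum is
{\it not} assumed, and whether {\it any} flow can remove the conventional
rise.

In the core-halo model~\cite{clz} the $\pi^+$ spectrum $N$ is the sum of a
core $N_c$ and of the decay products $N_r$ of the long-lived states
$r=\omega,\eta,K^0_S,\eta'$. The measured intercept is
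\begin{equation}
\lambda_*(m_t)={\rm const}\times\left[\frac{N_c(m_t)}{N(m_t)}\right]^2,
\qquad N=N_c+\sum_r N_r .
\label{ch}
\end{equation}
We leave the constant unknown, since it depends on the extrapolation to
zero relative momentum~\cite{cvs}. Each pion is assigned to its first
long-lived ancestor, so the chain $\eta'\to\eta\to\pi^+$ belongs to
$N_{\eta'}$. Further species can be added to the sum. We write $f_r$ for
the fraction of all $\pi^+$ that belongs to $N_r$.

Besides eq.~(\ref{ch}) we make three assumptions. Decays are isotropic in
the parent rest frame, which is automatic except for the $\omega$, taken
to be unpolarized. Spectra are either integrated over rapidity or boost
invariant. Finally, they fall at least exponentially at large $m_t$; only
the moments that occur need to be finite for the inequalities below.

For a particle of any mass $m$ we define
\begin{equation}
w=1+2p_t^2/m^2 .
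\end{equation}
With $\av{\cdots}$ the average over the measured $\pi^+$ spectrum and
$P_\nu$ the Legendre function, let
\begin{equation}
C(\nu)=\frac{\av{\sqrt{\lambda_*}\,P_\nu(w)}}{\av{\sqrt{\lambda_*}}},
\qquad
S(\nu)=1-\frac{\av{P_\nu(w)}}{C(\nu)} .
\label{defS}
\end{equation}
Both are observable and independent of the constant in eq.~(\ref{ch}), and
$C(\nu)$ is the average of $P_\nu$ over the core. We call $S$ the
{\it strength of the hole}. The simplest case is $P_1(w)=w$. Then $S(1)$ has
the sign of the covariance of $\sqrt{\lambda_*}$ and $p_t^2$, so it vanishes
for a flat $\lambda_*$ and cannot be positive for a falling one.

\section{Decay kinematics}

In this section we solve the decay problem for an arbitrary parent
spectrum. That decays act as a covariant linear map is
standard~\cite{decays}, and the recovery of a parent spectrum from its
decay products goes back to ref.~\cite{stern}. Our tool is the classical
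mean value property on hyperbolic space~\cite{helgason}, which we rederive
in the form needed.

Write a four-velocity as
$(\cosh\rho\cosh y,\ \sinh\rho\cos\phi,\ \sinh\rho\sin\phi,\ \cosh\rho\sinh y)$,
so that $w=\cosh2\rho$. The invariant metric of velocity space is
$d\rho^2+\cosh^2\!\rho\,dy^2+\sinh^2\!\rho\,d\phi^2$. On functions of $\rho$
its Laplacian is
\begin{equation}
\Delta=\partial_\rho^2+2\coth2\rho\,\partial_\rho
=4\,\partial_w(w^2-1)\partial_w .
\end{equation}
Legendre's equation then gives, for any complex $\nu$,
\begin{equation}
\Delta P_\nu(w)=(\sigma^2-1)P_\nu(w),\qquad \sigma=2\nu+1 .
\end{equation}

Consider a parent with a given velocity, and let $w_r$ be its value of $w$.
Pions of momentum $p^*=m_\pi\sinh\chi$ in its rest frame are spread
uniformly over the sphere of radius $\chi$ around this velocity. Let
$G(\chi)$ be the mean of $P_\nu$ on that sphere. Rotations about the center
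commute with $\Delta$, hence
$G''+2\coth\chi\,G'=(\sigma^2-1)G$, that is,
$(G\sinh\chi)''=\sigma^2G\sinh\chi$. The regular solution is
$G=P_\nu(w_r)\sinh\sigma\chi/(\sigma\sinh\chi)$. Denoting by a bar the
average over all decays of $r$, counted once for each $\pi^+$, we obtain
\begin{equation}
\overline{P_\nu(w_\pi)}=d_r(\nu)\,P_\nu(w_r),\qquad
d_r(\nu)=\overline{\left(\frac{\sinh\sigma\chi}{\sigma\sinh\chi}\right)} .
\label{eigen}
\end{equation}
The number $d_r(\nu)$ is a property of the vacuum decay. For example,
\begin{equation}
d_r(\tfrac12)=\frac{\overline{E^*}}{m_\pi},\qquad
d_r(1)=1+\frac{4\,\overline{p^{*2}}}{3m_\pi^2}.
\label{d1}
\end{equation}
Along a chain with a spinless intermediate state these factors multiply.
Neither $w$ nor $d_r$ depends on the rapidity of the parent, so
eq.~(\ref{eigen}) applies both to rapidity-integrated spectra and to
boost-invariant spectra per unit rapidity.

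The whole distribution of $w_\pi$ follows. Let $w^*$ be the value of $w$ for
the pion in the parent rest frame. Setting $w_r=1$ in eq.~(\ref{eigen})
gives $d_r(\nu)=\overline{P_\nu(w^*)}$. For integer $n$ the Legendre
addition theorem~\cite{dlmf} states that $P_n(w_r)P_n(w^*)$ is the mean of
$P_n(\tilde w)$ over $0\le\psi\le\pi$, where
\begin{equation}
\tilde w=w_rw^*+\sqrt{w_r^2-1}\,\sqrt{w^{*2}-1}\,\cos\psi .
\label{cos}
\end{equation}
Thus $w_\pi$ and $\tilde w$ have the same moments. Both are bounded, so they
have the same distribution, and
\begin{equation}
{\rm Prob}(w_\pi\le a)=\frac1\pi\,
\overline{\arccos\frac{w_rw^*-a}{\sqrt{w_r^2-1}\sqrt{w^{*2}-1}}}\ .
\label{kernel}
\end{equation}
Here the argument of the arccosine is clipped to $[-1,1]$, and $w_r=1$ is
understood as a limit.

\section{Sum rule and limits on the $\eta'$ yield}

Let $\av{\cdots}_r$ be the average over the spectrum of the parent $r$.
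Eqs.~(\ref{ch}) and (\ref{eigen}) give
\[
\av{P_\nu}=\Big(1-\sum_rf_r\Big)C(\nu)+\sum_rf_r\,d_r(\nu)\av{P_\nu}_r .
\]
Dividing by $C(\nu)$ we arrive at the {\it sum rule}
\begin{equation}
S(\nu)=\sum_rf_r\,[1-R_r(\nu)],\qquad
R_r(\nu)=\frac{d_r(\nu)\av{P_\nu}_r}{C(\nu)} .
\label{sumrule}
\end{equation}
It holds whenever $C(\nu)\neq0$. No model of the core, of flow or of
equilibration has been used.

We now treat the yields and spectra of $\omega$, $\eta$ and $K^0_S$ as input,
as the earlier analyses also must. The $\eta'$ is left completely free.
The known quantity
\begin{equation}
X(\nu)\equiv S(\nu)-\sum_{r\ne\eta'}f_r[1-R_r(\nu)]
\end{equation}
then satisfies
\begin{equation}
X(\nu)=f_{\eta'}\left[1-\frac{d_{\eta'}(\nu)\av{P_\nu}_{\eta'}}{C(\nu)}\right].
\label{X}
\end{equation}
For real $\nu>0$, Legendre's equation
$[(w^2-1)P_\nu']'=\nu(\nu+1)P_\nu$ shows that $P_\nu$ increases strictly
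from $P_\nu(1)=1$. Hence $\av{P_\nu}_{\eta'}\ge1$. Provided that
$C(\nu)>d_{\eta'}(\nu)$, it follows that
\begin{equation}
f_{\eta'}\ \ge\ \frac{X(\nu)}{1-d_{\eta'}(\nu)/C(\nu)}
\qquad\mbox{for every $\eta'$ spectrum.}
\label{lower}
\end{equation}
This limit is {\it sharp}. Equality holds when all $\eta'$ have $p_t=0$, the
value given to the trapped mesons in refs.~\cite{vcsk,ckv}. If one also knows
that $\av{P_\nu}_{\eta'}\le U<C/d_{\eta'}$, for instance because the $\eta'$
are no harder than a reference spectrum, eq.~(\ref{X}) gives the
equally sharp upper limit
\begin{equation}
f_{\eta'}\ \le\ \frac{X(\nu)}{1-U\,d_{\eta'}(\nu)/C(\nu)} .
\label{upper}
\end{equation}

The unknown spectrum can even be eliminated altogether, because
$d_{\eta'}$ has zeros. By eq.~(\ref{eigen}) it is an even entire function of
$\sigma$. It is of exponential type, since $\chi$ is bounded. It is bounded
by 1 on the imaginary $\sigma$ axis and unbounded on the real axis. If it had
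only finitely many zeros, Hadamard's theorem would make it a polynomial
times $e^{a\sigma}$. Evenness would force $a=0$, and the bound on the
imaginary axis would make it constant, a contradiction. So there are
infinitely many, possibly complex, solutions $\nu_k$ of
$d_{\eta'}(\nu_k)=0$, fixed by the vacuum decays alone. All our averages
exist there, since $P_\nu(w)$ grows at most like a power of $w$.
At any such zero with $C(\nu_k)\ne0$, eq.~(\ref{X}) reduces to
\begin{equation}
f_{\eta'}=X(\nu_k).
\label{exact}
\end{equation}
If $f_{\eta'}>0$, eq.~(\ref{X}) at $\nu=1,2,\dots$ next gives all moments of
$p_t^2$ of the $\eta'$, and these determine an exponentially bounded
distribution uniquely.

Thus {\it the shape of $\lambda_*$ determines both the yield and the
spectrum of the $\eta'$}, unless $C$ vanishes at every $\nu_k$. Some such
exception is unavoidable, since a core with the shape of an $\eta'$ decay
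spectrum could be traded against $N_{\eta'}$. Different zeros must give the
same value in eq.~(\ref{exact}), which tests the $\eta'$ origin of the hole.
The weights $P_{\nu_k}$ oscillate, however, and will amplify experimental
errors, so the inequalities are the more practical tool.

A real measurement covers only a finite number of bounded $m_t$ bins, and
PHENIX starts at $m_t\simeq0.25$~GeV~\cite{phenix24}. The optimal limit can
be found in this case too, without extrapolation. For each bin $b$ define
\[
Y_b=\int_b\Big(N-\sum_{r\ne\eta'}N_r\Big),\qquad
g_b=\int_b\sqrt{\lambda_*}\,N .
\]
Let $k_b(w)$ be the probability, given by eq.~(\ref{kernel}), that a pion
from an $\eta'$ with $w_{\eta'}=w$ falls into the bin. It is continuous and
vanishes at large $w$. In vector notation eq.~(\ref{ch}) reads
\begin{equation}
Y=c\,g+\int k(w)\,d\mu(w).
\label{bins}
\end{equation}
Here $c\ge0$ is the unknown normalization. The measure $\mu\ge0$ is the
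$\eta'$ spectrum, normalized so that its total mass $t$ is the number of
$\pi^+$ from $\eta'$ decays, inside or outside the acceptance. We claim that
the smallest $t$ compatible with the data is
\begin{equation}
t_{\rm min}=\sup\big\{\varphi\cdot Y:\ \varphi\cdot g\le0,\ \
\varphi\cdot k(w)\le1\ \mbox{for all}\ w\ge1\big\},
\label{dual}
\end{equation}
where $\varphi$ runs over real weights for the bins.

The proof is the usual duality argument of linear programming. Multiplying
eq.~(\ref{bins}) by an admissible $\varphi$ gives $\varphi\cdot Y\le t$.
For the converse let $\mathcal K$ be the convex hull of the curve $k(w)$. It is
compact and contains the origin. The data can be reproduced with mass at
most $t$ precisely when $Y$ lies in the closed convex set
$t\mathcal K+\{cg:c\ge0\}$. If $Y$ lies outside, a separating hyperplane provides
a $\varphi$ with
\[
\varphi\cdot g\le0,\qquad \varphi\cdot Y>t\kappa,\qquad
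\kappa=\max_w\varphi\cdot k(w)\ge0 .
\]
For $\kappa>0$ the weight $\varphi/\kappa$ is admissible and gives a value
above $t$. For $\kappa=0$ all positive multiples of $\varphi$ are admissible
and the supremum is infinite. This proves eq.~(\ref{dual}).

Every admissible $\varphi$ therefore gives a valid lower limit, linear in
$Y$, and no limit stronger than $t_{\rm min}$ follows from these data. They
{\it require} an $\eta'$ enhancement if and only if $t_{\rm min}$ exceeds the
normal value of $t$. If $t_{\rm min}$ is infinite, no $\eta'$ spectrum can
explain them.

Passing from the yield to the in-medium mass needs dynamical input. Suppose,
in the spirit of ref.~\cite{kkm}, that the number of $\eta'$ does not exceed
the Boltzmann equilibrium value for the mass $m^*_{\eta'}$ at a production
temperature $T'$. Let $F$ be any of the above lower limits, divided by the
equilibrium value for the vacuum mass in the same volume. Then
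\begin{equation}
m^{*2}_{\eta'}K_2(m^*_{\eta'}/T')\ \ge\ F\,m^2_{\eta'}K_2(m_{\eta'}/T').
\label{mass}
\end{equation}
Since $(z^2K_2)'=-z^2K_1<0$, this is an upper limit on $m^*_{\eta'}$. It does
not depend on how the mesons are trapped, cooled or released.

\section{Thermal hadron gas}

In this section we evaluate the sum rule at $\nu=1$ for a gas with vacuum
masses, and drop the argument $\nu$. Every species $i$ is emitted according
to the Cooper-Frye formula~\cite{cf},
\begin{equation}
E\frac{dN_i}{d^3p}=\int d\Sigma\cdot p\ F_i(p\cdot u).
\end{equation}
The local distributions $F_i$ are the same everywhere on the surface. The
flow field $u$ and the surface are common to all species and otherwise
arbitrary, except that $d\Sigma^\mu$ is future directed and time-like or
null. The ratios of the yields, and hence the $f_r$, do not depend on the
flow.

Let $n_i$ be the density and $j_i=\av{{\bf k}^2}/3m_i^2$, where the mean is
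taken over the momenta ${\bf k}$ in the rest frame of the fluid. Isotropy
fixes the third moment~\cite{degroot}, as one checks in that frame:
\begin{equation}
\int\frac{d^3p}{E}\,\frac{p^\mu p^\alpha p^\beta}{m_i^2}F_i
=n_i\big[(1+6j_i)u^\mu u^\alpha u^\beta
-j_i(g^{\mu\alpha}u^\beta+g^{\mu\beta}u^\alpha+g^{\alpha\beta}u^\mu)\big].
\label{third}
\end{equation}
We have $w=Q_{\alpha\beta}p^\alpha p^\beta/m_i^2$ with
$Q_{\alpha\beta}={\rm diag}(1,1,1,-1)$, and $g^{\alpha\beta}Q_{\alpha\beta}=0$.
The vector $Qu=(u^0,-u^x,-u^y,u^z)$ has unit length. It can be written as
\[
Qu=w_u\,u+a,\qquad w_u=1+2u_t^2,\qquad a\cdot u=0,\qquad -a^2=w_u^2-1 .
\]
Contracting eq.~(\ref{third}) with $d\Sigma_\mu Q_{\alpha\beta}$ gives
$n_i[(1+4j_i)\,w_u\,d\Sigma\cdot u-2j_i\,d\Sigma\cdot a]$. Integrating, and
dividing by the yield $n_i\int d\Sigma\cdot u$, we find
\begin{equation}
\av{w}_i=A\,(1+\beta j_i),\qquad
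A=\frac{\int w_u\,d\Sigma\cdot u}{\int d\Sigma\cdot u},\qquad
\beta=4-2\,\frac{\int d\Sigma\cdot a}{\int w_u\,d\Sigma\cdot u}.
\label{wi}
\end{equation}
In the rest frame of the fluid $|d\boldsymbol\Sigma|\le d\Sigma^0$. Hence
$|d\Sigma\cdot a|<w_u\,d\Sigma\cdot u$, and
\begin{equation}
2<\beta<6 .
\end{equation}
The end points are approached for fast flow through a null surface. If
$d\Sigma$ has no transverse component, as for freeze-out at a fixed time or
a fixed proper time, then $d\Sigma\cdot Qu=d\Sigma\cdot u$. In that case
$\beta=6-2/A\ge4$.

Let the core consist of fractions $x_l$ of pions from the species $l$, with
$d_l=1$ for direct pions. By eqs.~(\ref{eigen}) and (\ref{wi}),
$C=A\sum_lx_ld_l(1+\beta j_l)$. The factor $A$, which measures the strength
of the flow and can be arbitrarily large, {\it cancels} in the sum rule:
\begin{equation}
S=\sum_rf_r\left[1-\frac{d_r(1+\beta j_r)}{\sum_lx_ld_l(1+\beta j_l)}\right].
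\label{thermal}
\end{equation}
Feed-down into the halo species is included by listing each chain as a
separate $r$. The flow and the surface enter only through the bounded number
$\beta$. The right side is a ratio of linear functions of $\beta$, so $S$
lies between its values at $\beta=2$ and $\beta=6$.

For explicit values we follow refs.~\cite{vcsk,ckv}: the temperature is
$T=140$~MeV, the core has the spectrum of direct pions, and the halo species
have the spectra of directly emitted particles. For bosons with zero chemical
potential and $z=m/T$,
\[
j=\frac{\sum_{s\ge1}K_3(sz)/s^2}{z\sum_{s\ge1}K_2(sz)/s}.
\]
This gives $j_\pi=4.12$ and the values in Table~1.

The $d_r$ can be bracketed without using any Dalitz distribution. In a decay
of a parent of mass $M$ to $\pi^+\pi^-Z$, charge conjugation gives
$\overline{E^*}=(M-\overline{E_Z})/2$, where
$m_Z\le E_Z\le(M^2+m_Z^2-4m_\pi^2)/2M$. For $\omega\to3\pi$, isospin symmetry
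gives $\overline{E^*}=M/3$, and we allow $\pm2$~MeV for its breaking.
With $E_+$ the largest allowed pion energy,
\[
\big(\overline{E^*}\big)^2\le\overline{E^{*2}}
\le(m_\pi+E_+)\overline{E^*}-m_\pi E_+ .
\]
The upper limit follows from $(E^*-m_\pi)(E_+-E^*)\ge0$. Eq.~(\ref{d1}) then
gives the following ranges of $d$, listed with the branching
fractions~\cite{pdg}:
\begin{itemize}
\item $\omega$: $3\pi$ (89.2\%), 4.25--5.19; $\pi^+\pi^-$ (1.5\%), 10.15.
\item $\eta$: $\pi^+\pi^-\pi^0$ (23.0\%), 1.51--2.66;
$\pi^+\pi^-\gamma$ (4.3\%), 1.70--4.81.
\item $\eta'$: $\pi^+\pi^-\eta$ (42.5\%), 1.91--2.71;
$\pi^+\pi^-\gamma$ (29.5\%), 4.28--15.4; pions from a daughter $\eta$
(17.7\%), 1.5--3.76; all other pions (2.9\%), 1--15.4.
\end{itemize}
In the chain we used $1\le d_{\eta'\to\eta}\le1.253$, which follows from
$p^*_\eta\le239$~MeV. The weighted means are collected in Table~1.

\begin{table}[htb]
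\centering
\begin{tabular}{cccccc}
\hline
$r$&$j_r$&$d_r$&\multicolumn{2}{c}{lower limit on $1-R_r$}&upper limit\\
&&&any surface&$\beta\ge4$&any surface\\
\hline
$\omega$&0.268&4.3--5.3&0.11&0.37&0.57\\
$\eta$&0.442&1.5--3.0&0.38&0.52&0.79\\
$K^0_S$&0.509&3.90&0.14&0.32&0.39\\
$\eta'$&0.205&2.5--7.4&$-0.14$&0.22&0.79\\
\hline
\end{tabular}
\caption{Limits on $1-R_r=1-d_r(1+\beta j_r)/(1+\beta j_\pi)$ at
$T=140$~MeV, rounded outward. They hold for every flow field.}
\end{table}

For every flow field and every admissible surface we thus have
\begin{align}
S&\ge0.11f_\omega+0.38f_\eta+0.14f_{K}-0.14f_{\eta'},\label{Slow}\\
S&\le0.57f_\omega+0.79f_\eta+0.39f_{K}+0.79f_{\eta'}.\label{Sup}
\end{align}
The first line is positive if $f_{\eta'}<2.7f_\eta$, while chemical
equilibrium at this temperature gives $f_{\eta'}\simeq0.35f_\eta$. For
freeze-out at a fixed proper time it improves to
\begin{equation}
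S\ge0.37f_\omega+0.52f_\eta+0.32f_{K}+0.22f_{\eta'} .
\label{Stau}
\end{equation}
Both lower limits survive if any part of the core comes from $\rho$ decays.
Indeed $d_\rho=9.95$ and $j_\rho=0.27$, so that
$d_\rho(1+\beta j_\rho)>1+\beta j_\pi$ for $2\le\beta\le6$.

Hence {\it in this gas no flow can make $\lambda_*(m_t)$ flat}, and a
depletion at low $m_t$ is not by itself a sign of $U_A(1)$ restoration.
What the gas cannot imitate is a strength above the limit~(\ref{Sup}), or
above the maximum of eq.~(\ref{thermal}) for another temperature or
composition. Since $S$ does not measure the width of the hole, this leaves
open that a very narrow dip could be a separate signal.

The origin of the flat reference curve of refs.~\cite{vcsk,ckv} can now be
identified. It uses invariant spectra $m_t^{-1/2}e^{-m_t/T_{\rm eff}}$ with
$T_{\rm eff}=140\,{\rm MeV}+m/4$. In terms of incomplete gamma functions
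these have
\[
\av{w}=\frac{2\,\Gamma(7/2,x)}{x^2\,\Gamma(3/2,x)}-1,\qquad x=m/T_{\rm eff},
\]
which is 16.5 for the pion and 3.88 for the $\omega$. The ratio is 0.236.
By eq.~(\ref{wi}), emission at 140~MeV allows at most
$(1+2j_\omega)/(1+2j_\pi)<0.167$. No common flow at that temperature
produces both spectra. The assumed $\omega$ spectrum is so hard that
$R_\omega>1$, which offsets the hole made by the $\eta$. The same test can be
applied to the slope parametrizations of later analyses.

To indicate the scale of the effect we take the PHENIX
parametrization~\cite{phenix18}
$\lambda_*\propto1-H\exp(-p_t^2/2\sigma_H^2)$, with $H=0.59$ and
$\sigma_H=0.30$~GeV. We extend it to all $p_t$ and combine it with an
illustrative spectrum $\exp(-m_t/0.21\,{\rm GeV})$. Expanding the square
root in $H$ reduces the averages to error functions and gives
$\av{w}=30.6$, $C=34.4$ and $S\simeq0.11$. For the illustrative fractions
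$f_\omega=f_K=0.08$, $f_\eta=0.03$ and $f_{\eta'}=0.01$,
eqs.~(\ref{Sup}) and (\ref{Stau}) give $0.07\le S\le0.11$. The conventional
part can thus be as large as the observed effect. This comparison is not a
fit and does not decide whether the $\eta'$ mass is reduced at RHIC. That
requires eq.~(\ref{dual}) with the measured bins and their errors.

\section{Summary}

Within the core-halo model the strength of the $\lambda_*$-hole obeys the
exact sum rule~(\ref{sumrule}). Once the ordinary halo is known, the shape
of $\lambda_*(m_t)$ gives the sharp lower limit~(\ref{lower}) on $\eta'$
production and the optimal limit~(\ref{dual}) in any acceptance. For
complete data it generically gives the yield itself, eq.~(\ref{exact}).
None of these results needs the $\eta'$ spectrum, the flow velocity or the
normalization of $\lambda_*$. With an equilibrium bound on the yield they
become upper limits on the in-medium $\eta'$ mass.

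In a thermal gas the conventional hole is governed by the temperature and
the hadronic composition, and depends on the flow only through a number
between 2 and 6. At the temperature and with the core of the original
proposal it is always present, so the signal of $U_A(1)$ restoration is an
excess over the band~(\ref{thermal}).

Momentum-dependent coherence or misidentification would violate
eq.~(\ref{ch}), and an unrecognized excess of $\eta$ mesons would be counted
as $\eta'$. Measurements of the $\omega$, $\eta$ and $K^0_S$ spectra at low
$p_t$, together with $\lambda_*$ below $m_t=250$~MeV, would therefore
strengthen the test at RHIC and the LHC.

\end{document}
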